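# A short proof of the PBW theorem for quadratic algebras with group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shepler and Witherspoon proved that the Braverman–Gaitsgory conditions characterize the Poincaré–Birkhoff–Witt property for filtered quadratic algebras over $kG$ with homogeneous version $S\# G$. Here $S$ is Koszul, $G$ is finite, and $k$ has any characteristic. We prove this by linear algebra. We choose a one-sided basis of the ideal of homogeneous relations and lift it. The lifts are independent because their leading forms are, and two one-line inclusions show that they span the ideal of nonhomogeneous relations.

## 1. The theorem

Let $k$ be a field. Unadorned tensor products are over $k$. For subspaces $X,Y$ of an algebra, $XY$ is the span of the products $xy$. Let $V$ be a vector space, let $F=\bigoplus_{n\ge0}V^n$ be its tensor algebra, and let $R\subseteq V^2$ be a subspace. Put
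$$I=FRF,\qquad S=F/I,\qquad W=RV\cap VR .$$

Let a finite group $G$ act on $S$ by graded automorphisms. Then $G$ acts on $F$ and preserves $R$. Put
$$B=kG,\qquad T=F\# G,\qquad T_n=BV^n=V^nB,\qquad U=T_1,\qquad \bar R=BR=RB .$$
Thus $T$ is the tensor algebra $T_B(U)$, the ideal generated by $\bar R$ is $BI$, and $T/BI=S\# G$. Let $\pi:T\to T_2$ be the projection. The *leading form* of a nonzero element of $T$ is its nonzero component of highest degree.

Let $P\subseteq T_{\le2}$ be a $B$-subbimodule with $\pi(P)=\bar R$, and put $J=TPT$. The filtered algebra $T/J$ is of *PBW type* if the natural surjection $T/BI\to\operatorname{gr}(T/J)$ is bijective. The kernel of $T_n\to\operatorname{gr}_n(T/J)$ is $T_n\cap(J+T_{<n})$, so
$$T/J\text{ is of PBW type}\iff\text{all leading forms of elements of }J\text{ lie in }BI. \tag{1}$$

Consider the condition

- **(I)** $P\cap T_{\le1}=0$.

It says that $\pi:P\to\bar R$ is bijective. The inverse then has the form $p(r)=r-\alpha(r)-\beta(r)$, with $B$-bimodule maps $\alpha:\bar R\to U$ and $\beta:\bar R\to B$. The remaining conditions concern maps defined on
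$$\bar W=(\bar R\otimes_BU)\cap(U\otimes_B\bar R)\subseteq T_3 .$$

- **(i)** $\operatorname{Im}(\alpha\otimes_B1-1\otimes_B\alpha)\subseteq\bar R$.
- **(ii)** $\alpha\circ(\alpha\otimes_B1-1\otimes_B\alpha)=-(\beta\otimes_B1-1\otimes_B\beta)$.
- **(iii)** $\beta\circ(\alpha\otimes_B1-1\otimes_B\alpha)=0$.

**Theorem 1** (Shepler–Witherspoon [SW1, Theorem 5.4]). *Let $S$ be a finitely generated Koszul algebra. Then $T/J$ is of PBW type if and only if* (I), (i), (ii) *and* (iii) *hold.*

The statement in [SW1] starts from any filtered quadratic algebra $T_B(U')/\langle P'\rangle$ whose homogeneous version is isomorphic, as a graded algebra, to $S\#G$. This is the same situation. In degrees $0$ and $1$ the isomorphism identifies the pair $(B,U')$ with $(B,U)$. It therefore identifies $T_B(U')$ with $T$, compatibly with the maps onto $S\#G$. Comparing kernels in degree $2$ gives $\pi(P')=\bar R$.

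## 2. Earlier proofs, and what is new

For trivial $G$, Theorem 1 is due to Braverman and Gaitsgory [BrG] and to Polishchuk and Positselski [Po1, PP]. The known methods fall into three groups.

*Deformation theory.* The proof in [SW1] follows [BrG]. It constructs a bimodule resolution of $S\#G$, compares it with the bar resolution, and removes obstructions in Hochschild cohomology. This method was extended to Hopf actions by Walton and Witherspoon [WW], and to generalized smash products by He, Van Oystaeyen and Zhang [HVZ]. See [SW2, SW3] for further extensions.

*Koszul duality and central extensions.* Positselski's proof over a field [Po1, §3] passes to the dual curved DG-algebra and uses a spectral sequence for its cobar construction. He treats nonsemisimple base rings in [Po2]. Ardizzoni, Saracco and Ştefan [ASS], extending Cassidy and Shelton [CS], also work over general base rings. They homogenize the relations and prove by homological algebra that the homogenizing variable is regular.

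*Direct induction.* The most elementary earlier argument I know is that of Berger and Ginzburg [BeG, Theorem 3.4], which follows [PP]. It is written for von Neumann regular base rings, which excludes modular group algebras. It is nevertheless the natural benchmark for simplicity. With $J^{(n)}=\sum_{i+j+2\le n}T_iPT_j$, it has three stages:

1. Show that the PBW property is equivalent to $J^{(n)}\cap T_{<n}=J^{(n-1)}$ for all $n$.
2. Take a sum of lifted relations whose leading terms cancel. Rewrite it, modulo $J^{(n-1)}$, as another such sum with no relation in the last position.
3. Use flatness to remove the last tensor factor, and apply induction.

**What is new** is the proof of Theorem 1 through Theorem 2 below. That theorem gives an explicit linear bijection $BI\to J$ preserving leading forms. Since we lift a basis of the ideal, leading terms cannot cancel, and the three stages above are replaced by a single spanning argument. That argument works modulo right ideals and needs no bound on the degree of the factor to the right of a relation. The proof uses no cohomology, deformation parameter, dual algebra or cited result. The group needs no separate treatment.

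Two ingredients are borrowed. Identity (K) below, with its division into overlapping and disjoint relations, is also used in [BeG]. It parallels the corresponding cases in the diamond lemma [Ber]. The freeness of one-sided ideals in a free algebra is due to Cohn [Co]; see also Lewin [Le]. We need only the easy graded case, which we prove.

## 3. Lifting a basis of the ideal

Koszulity of $S$ means that its Koszul complex is a resolution of $k$. In particular,
$$S\otimes W\longrightarrow S\otimes R\longrightarrow S\otimes V$$
is exact. Here $S\otimes R=FR/IR$ and $S\otimes V=FV/IV$, and the maps are induced by the inclusions $FW\subseteq FR\subseteq FV$. So this exactness says
$$FR\cap IV=FW+IR. \tag{K}$$
This is all we use about $S$. All we use about the algebra $T$ and its subalgebras $B$ and $F$ is that
$$\text{multiplication }B\otimes F\to T\text{ is bijective, and }VB\subseteq BV+B. \tag{T}$$
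With $T_n=BV^n$, condition (T) gives $T=\bigoplus_n T_n$ and $T_{\le m}T_{\le n}\subseteq T_{\le m+n}$.

Choose any graded subspace $N$ such that
$$FR=N\oplus(FR\cap IV). \tag{2}$$

**Theorem 2.** *Assume* (K) *and* (T). *Let $P\subseteq T_{\le2}$ be a $B$-subbimodule that $\pi$ maps bijectively onto $BR$, with inverse $p$. Define the left $F$-linear map*
$$\ell:FR=F\otimes R\to T,\qquad \ell(ar)=a\,p(r),$$
*and suppose that*
$$\ell(W)\subseteq PT. \tag{3}$$
*Then the formula*
$$\Phi(bxf)=b\,\ell(x)\,f\qquad(b\in B,\ x\in N,\ f\in F)$$
*defines a linear bijection $\Phi:BI\to TPT$ that preserves leading forms.*

*Proof.* **Independence.** Since $I=FR+IV$, equation (2) gives $I=N\oplus IV$. Tensoring on the right with $V^j$ gives $IV^j=NV^j\oplus IV^{j+1}$. In any fixed degree, $IV^j$ vanishes for large $j$. Hence
$$I=N\oplus NV\oplus NV^2\oplus\cdots\cong N\otimes F .$$
So multiplication $B\otimes N\otimes F\to BI$ is bijective, and $\Phi$ is well defined.

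Since $p(r)-r\in T_{\le1}$, we have $\Phi(y)-y\in T_{<d}$ for every $y\in BI$ homogeneous of degree $d$. Thus $\Phi$ is injective and preserves leading forms. Its image is
$$L=B\,\ell(N)\,F\subseteq TPT .$$

**Spanning.** Put $J_n=T_{\le n}PT$ and $J_{-1}=0$. These are right ideals, stable under left multiplication by $B$, and their union is $TPT$. By induction it suffices to show that $J_n\subseteq L+J_{n-1}$ for all $n\ge0$.

We have $PT=PBF=PF=B\,p(R)\,F$ and $T_{\le n}B=BV^n+T_{<n}$. Therefore
$$J_n=B\,\ell(V^nR)\,F+J_{n-1}. \tag{4}$$
By (2) and (K) in degree $n+2$,
$$V^nR=N_{n+2}+V^{n-1}W+I_nR,$$
where $V^{-1}=0$. The map $\ell$ sends the last two summands into $J_{n-1}$:
$$\ell(V^{n-1}W)=V^{n-1}\ell(W)\subseteq V^{n-1}PT\subseteq J_{n-1},$$
$$\ell(I_nR)\subseteq I_nP\subseteq(J_{n-1}+T_{<n})P\subseteq J_{n-1}.$$
The first line uses (3). The second uses $I_n\subseteq J_{n-1}+T_{<n}$, which holds because $I_n=\sum_{i+j=n-2}V^iRV^j$ and $R\subseteq P+T_{\le1}$.

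Hence $\ell(V^nR)\subseteq\ell(N)+J_{n-1}$, and (4) gives $J_n\subseteq L+J_{n-1}$. ∎

## 4. Proof of Theorem 1

It remains to translate the conditions, as in [BrG, SW1]. Assume (I). For $w\in\bar W$ put
$$q=(\alpha\otimes_B1-1\otimes_B\alpha)(w)\in T_2,\qquad u=(\beta\otimes_B1-1\otimes_B\beta)(w)\in T_1 .$$
Then $(1\otimes_Bp)(w)-(p\otimes_B1)(w)=q+u$. Now $P=\{r-\alpha(r)-\beta(r):r\in\bar R\}$. So $q+u$ lies in $P$ exactly when $q\in\bar R$, $\alpha(q)=-u$ and $\beta(q)=0$. Thus (i), (ii) and (iii) together are equivalent to
$$(1\otimes_Bp)(w)-(p\otimes_B1)(w)\in P\qquad\text{for all }w\in\bar W. \tag{5}$$

**Sufficiency.** Assume (I) and (5). For $w\in W\subseteq\bar W$ we have
$$\ell(w)=(1\otimes_Bp)(w)\in(p\otimes_B1)(w)+P\subseteq PU+P\subseteq PT .$$
So Theorem 2 applies. Every nonzero element of $J$ has the same leading form as some element of the graded ideal $BI$. By (1), $T/J$ is of PBW type.

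**Necessity.** Assume $T/J$ is of PBW type. The ideal $BI$ is zero in degrees $0$ and $1$, so (1) gives $J\cap T_{\le1}=0$. This implies (I).

If $z\in J\cap T_{\le2}$, then $\pi(z)\in\bar R$ by (1), and $z-p(\pi(z))\in J\cap T_{\le1}=0$. Hence $J\cap T_{\le2}=P$. The element in (5) lies in $UP+PU\subseteq J$, and it equals $q+u\in T_{\le2}$. So it lies in $P$, which proves (5). ∎

## 5. Remarks

**Why the characteristic plays no role.** The complement $N$ is only a vector subspace, and we never assume that $L$ is stable under right multiplication by $G$. That stability is a consequence of the conclusion $L=J$.

This matters because a $G$-stable $N$ need not exist. Take $\operatorname{char}k=3$, $G$ cyclic of order $3$, $V=kG$ and $S=\operatorname{Sym}V$. In degree $3$, equation (2) reads $V\otimes R=N_3\oplus W$, with $\dim W=1$. But $V\otimes R$ is a free module over the local ring $kG$, so each of its module summands has dimension divisible by $3$.

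**The basis for polynomial rings.** For $S=k[x_1,\dots,x_d]$, one may take $N$ to be spanned by the elements
$$x_{i_1}\cdots x_{i_m}(x_jx_i-x_ix_j),\qquad m\ge0,\quad i_1\le\dots\le i_m\le j,\quad i<j .$$
Indeed, their images form a basis of $I/IV=\ker(S\otimes V\to S)$. This choice is the classical rule of straightening a word at its first descent. The complement (2) replaces that rule for an arbitrary Koszul algebra, which need not have a quadratic Gröbner basis.

**Generality.** Theorem 2 was proved from (K) and (T) alone. It therefore allows $V$ and $B$ to be infinite-dimensional, and $B$ need not be a group algebra. The case $B=k$ gives the theorem of Braverman–Gaitsgory and Polishchuk–Positselski.

## References

[ASS] A. Ardizzoni, P. Saracco, D. Ştefan, *PBW-deformations of graded rings*, arXiv:1710.04444.

[BeG] R. Berger, V. Ginzburg, *Higher symplectic reflection algebras and non-homogeneous $N$-Koszul property*, J. Algebra 304 (2006); arXiv:math/0506093.

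[Ber] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.

[BrG] A. Braverman, D. Gaitsgory, *Poincaré–Birkhoff–Witt theorem for quadratic algebras of Koszul type*, J. Algebra 181 (1996), 315–328.

[CS] T. Cassidy, B. Shelton, *PBW-deformation theory and regular central extensions*, J. Reine Angew. Math. 610 (2007), 1–12.

[Co] P. M. Cohn, *Free ideal rings*, J. Algebra 1 (1964), 47–69.

[HVZ] J.-W. He, F. Van Oystaeyen, Y. Zhang, *PBW deformations of Koszul algebras over a nonsemisimple ring*, Math. Z. 279 (2015); arXiv:1312.2456.

[Le] J. Lewin, *Free modules over free algebras and free group algebras: the Schreier technique*, Trans. Amer. Math. Soc. 145 (1969), 455–465.

[PP] A. Polishchuk, L. Positselski, *Quadratic Algebras*, University Lecture Series 37, Amer. Math. Soc., 2005.

[Po1] L. Positselski, *Nonhomogeneous quadratic duality and curvature*, Funct. Anal. Appl. 27 (1993); arXiv:1411.1982.

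[Po2] L. Positselski, *Relative nonhomogeneous Koszul duality*, arXiv:1911.07402.

[SW1] A. V. Shepler, S. Witherspoon, *A Poincaré–Birkhoff–Witt theorem for quadratic algebras with group actions*, Trans. Amer. Math. Soc. 366 (2014), 6483–6506; arXiv:1209.5660.

[SW2] A. V. Shepler, S. Witherspoon, *Deforming group actions on Koszul algebras*, arXiv:1606.07135.

[SW3] A. V. Shepler, S. Witherspoon, *Deformation theory and Hopf actions on Koszul algebras*, arXiv:2504.14397.

[WW] C. Walton, S. Witherspoon, *Poincaré–Birkhoff–Witt deformations of smash product algebras from Hopf actions on Koszul algebras*, Algebra Number Theory 8 (2014), 1701–1731.
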